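\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm1}{Theorem}[section]
\newtheorem{lem1}[thm1]{Lemma}
\newtheorem{def1}[thm1]{Definition}
\newtheorem{prop1}[thm1]{Proposition}
\newtheorem{ex1}[thm1]{Example}

\begin{document}

\title[Closed orbits in products]
{Determination of a closed orbit by a bounded number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group of rank $r$ in characteristic zero,
acting on a product of affine varieties. We show that every closed
orbit projects onto a closed orbit of the same dimension in a
product of at most $2r+k$ of the factors, where $k$ is the largest
number of strongly orthogonal roots of $G$. This number is optimal
for every $G$. The result solves a finiteness problem of Domokos and
Szab\'o. We apply it to the equations of closed orbits and to
separating invariants.
\end{abstract}
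\maketitle

\section{Introduction}

Many classification problems, such as those for tuples of matrices,
systems of forms and configurations of points, concern the diagonal
action of a group on a product. A basic question is how many factors
have to be examined at a time. For copies of one module $V$, Weyl's
polarization theorem gives the bound $\dim V$; see \cite{Do1, DKW}
for versions concerning separating invariants. M. Domokos \cite{Do1}
and M. Domokos and E. Szab\'o \cite{DS} looked for bounds that depend
on the group alone.

Two numbers are attached to an algebraic group $G$ in \cite{DS}. The
{\em Helly dimension} $\kappa(G)$ is the least positive integer $d$
such that finitely many Zariski closed cosets in $G$ have a common
element whenever any $d$ of them do. It is proved there that
$\kappa(G)$ is finite for every linear algebraic group in
characteristic zero. For the second number, let
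$x=(x_1,\ldots,x_m)$ be a point of a product
$X_1\times\cdots\times X_m$ of affine $G$-varieties, and write
$x_I=(x_i)_{i\in I}$ for $I\subset[m]=\{1,\ldots,m\}$. Then
$\delta(G)$ is the least $d$ with the following property: for every
such product and every $x$ with $Gx$ closed, there is a set $I$ with
$|I|\leq d$ such that $Gx_I$ is closed and $\dim Gx_I=\dim Gx$.

Domokos and Szab\'o showed that, for a reductive group, finiteness of
$\delta(G)$ yields separating invariants that depend on boundedly
many factors. They established this finiteness for tori and for
$SL_2$, and left the case of a general reductive group as an open
problem. For a torus of rank $r$ it comes down to the theorem of
Steinitz \cite{St}, by which a set that positively spans
$\mathbb{R}^r$ has a positively spanning subset of size at most $2r$.
Diagonalizable groups were studied further in \cite{Do2}. We know of
no solution for a simple group of rank greater than one. In this
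article we solve the problem and compute $\delta(G)$ for all
reductive groups.

Our approach has a parallel in the criterion of A. Katsabekis, M. Morales and
A. Thoma \cite[Theorem 3.5]{KMT} for binomials to cut out a union of
torus orbit closures. It separates a covering condition, which
excludes the wrong boundary points, from a condition on the
generation of lattices. We make a similar separation for a reductive
group. A spherical building takes the place of their cone, and the
lattices are spanned by roots of stabilizers.

\begin{def1} {\rm Let $G$ be connected and let $S\subset G$ be a torus
that fixes $x_I$. We call $I$ a {\em cover for} $S$ if for every
nontrivial cocharacter $\lambda$ of $C_G(S)/S$ there is an $i\in I$
such that $\lim_{\tau\to0}\lambda(\tau)x_i$ does not exist.}
\end{def1}

Proposition 3.3 shows that a set $I$ is as required in the definition
of $\delta(G)$ exactly when it is a cover and satisfies one lattice
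condition. Counting the factors that each condition needs leads to the
main result. Let $k(G)$ be the largest number of pairwise strongly
orthogonal roots of $G$.

\bigskip
\noindent\textbf{Theorem 3.9.} Let $G$ be a reductive group of rank
$r$ over an algebraically closed field of characteristic zero. Then
$$\delta(G)=2r+k(G).$$

\medskip
Thus $2r\leq\delta(G)\leq3r$. For example
$\delta(SL_n)=2(n-1)+\lfloor n/2\rfloor$, $\delta(Sp_{2n})=3n$ and
$\delta(E_8)=24$. The bound is linear in the rank, rather than in the
dimension, because the building has dimension $r-1$. The use of convex
subsets of buildings in invariant theory goes back to Mumford
\cite{MFK}, and the contraction argument of Lemma 3.4 is of the kind
found in \cite{Se}. Deducing a Helly bound from the nerve theorem is
classical; see \cite{Fa} for its use with group actions.

In section 4 we prove that the null cone is cut out by invariants that
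involve at most $r+1$ factors each. We also prove that functions of at
most $2r+k(G)+\kappa(G)$ factors generate the ideal of any closed
orbit, and that invariants of this kind form a separating set.

\section{Basics on closed orbits}

Let $K$ be an algebraically closed field of characteristic zero. All
groups are linear algebraic groups over $K$, and all modules are
rational and finite dimensional. The rank, the roots and the Weyl
group of a reductive group $G$ are those of its identity component
$G^\circ$. A $G$-orbit is closed if and only if the $G^\circ$-orbits
in it are closed. Every affine $G$-variety is a closed stable subset
of a module, so we may work with modules.

We say that a cocharacter $\lambda$ {\em has a limit} on a vector $v$
if $\lim_{\tau\to0}\lambda(\tau)v$ exists. We use the following
standard facts for a reductive group $G$ and vectors $v\in V$,
$w\in V'$ of $G$-modules.
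\begin{enumerate}
\item[(O1)] A closed subgroup $H$ is reductive if and only if $G/H$ is
affine \cite{Ri}. In particular $G_v$ is reductive if $Gv$ is closed.
\item[(O2)] If $Gv$ is not closed, some cocharacter has a limit on $v$
that lies outside $Gv$ \cite{Ke}.
\item[(O3)] If $S\subset G_v$ is a torus, then $Gv$ is closed if and
only if $C_G(S)v$ is closed \cite{Lu}.
\item[(O4)] If $Gv$ is closed, then $G(v,w)$ is closed if and only if
$G_vw$ is closed. This holds because $Gv\times V'$ is the homogeneous
bundle over $G/G_v$ with fibre $V'$.
\end{enumerate}

The vector $v$ is {\em stable} if its orbit is closed and its
stabilizer is finite. This happens if and only if no nontrivial
cocharacter has a limit on $v$. Indeed, for stable $v$ such a limit
would be a point of $Gv$ with infinite stabilizer. The converse
follows from (O2) and (O1).

Let $M$ be a connected reductive group of rank $t\geq1$. For a maximal
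torus $T$ let $Y(T)$ be its cocharacter lattice, and let $\Sigma(T)$
be the sphere of rays in $Y(T)\otimes\mathbb{R}$. A point
$b\in\Sigma(T)$ defines the parabolic subgroup $P(b)$ generated by $T$
and the root groups with $\langle\alpha,b\rangle\geq0$. The {\em
spherical building} $\mathcal{B}$ of $M$ is the union of the spheres
$\Sigma(T)$, in which $b$ is identified with its conjugates under
$P(b)$. It has the following properties, see \cite{CLT, MFK}.
\begin{enumerate}
\item[(B1)] Each $\Sigma(T)$ embeds in $\mathcal{B}$ and is called an
{\em apartment}. Any two points lie in a common apartment.
\item[(B2)] The stabilizer of $b$ in $M$ is $P(b)$, and
$b\in\Sigma(T)$ if and only if $T\subset P(b)$. Thus $P(b)$ permutes
the apartments through $b$ transitively.
\item[(B3)] If $b,b'$ are not antipodal in $\Sigma(T)$ and $b''$ lies
on the short arc between them, then $P(b)\cap P(b')\subset P(b'')$.
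By (B2), every apartment that contains $b$ and $b'$ contains this arc.
\end{enumerate}

Fix an $M$-module $V$. For $b\in\Sigma(T)$ let $V_{\geq0}(b)$ be the
sum of the weight spaces $V_\chi$ with $\langle\chi,b\rangle\geq0$.
This subspace is stable under $P(b)$, so it does not depend on the
apartment. For $v\in V$ put
$$Z(v)=\{b\in\mathcal{B}\ |\ v\in V_{\geq0}(b)\}.$$
The ray of a nontrivial cocharacter lies in $Z(v)$ if and only if the
cocharacter has a limit on $v$.

We need a cell structure adapted to these sets. Choose a finite set of
nonzero characters of one maximal torus that is stable under the Weyl
group, spans the character space, and contains the roots and the
nonzero weights of $V$. Transport it to all maximal tori by
conjugation. The corresponding hyperplanes divide every apartment into
convex cells, and $P(b)$ is constant on each open cell $c$. If $c$
meets a second apartment, then by (B2) an element of this parabolic
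subgroup carries the first apartment to the second. It fixes the
closure of $c$ pointwise, so $c$ is a cell of the second apartment
too.

In this way $\mathcal{B}$ becomes a regular CW complex of dimension
$t-1$, whose vertices are rays of cocharacters. The apartments are
subcomplexes. Every $Z(v)$ is a subcomplex as well, since it is
defined in $\Sigma(T)$ by the inequalities
$\langle\chi,b\rangle\geq0$ for the weights $\chi$ that occur in $v$.
In particular $v$ is stable if and only if $Z(v)$ is empty.

Finally we record two properties of $k(G)$. Recall that two orthogonal
roots are {\em strongly orthogonal} if neither their sum nor their
difference is a root.

\begin{lem1} The number $k(G)$ is the largest dimension of a subspace
of $Y(T)\otimes\mathbb{R}$ on which an element of the Weyl group $W$
acts as $-1$.
\end{lem1}

\noindent\textbf{Proof.} The product of the reflections in $k$
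orthogonal roots acts as $-1$ on a subspace of dimension $k$.
Conversely, let $w_0$ be the longest element of $W$. Suppose that
$wv=-v$, and let $v^+$ be the dominant conjugate of $v$. Then
$-w_0v^+$ is dominant and conjugate to $v$, so $w_0v^+=-v^+$. Hence
$\ker(w+1)$ is contained in the union of the finitely many
$W$-translates of $\ker(w_0+1)$, and its dimension is at most that of
$\ker(w_0+1)$. Since $w_0$ is a product of reflections in pairwise
strongly orthogonal roots \cite{Ko}, the latter dimension is at most
$k(G)$. \hfill $\square$

\begin{lem1} Let $H\subset H'$ be connected reductive groups and let
$S$ be a maximal torus of $H$. Then $k(H)\leq k(H')$, and the
inequality is strict if $C_{H'}(S)$ is not a torus.
\end{lem1}

\noindent\textbf{Proof.} By Lemma 2.1 some $n\in N_H(S)$ acts as $-1$
on a subspace $E\subset Y(S)\otimes\mathbb{R}$ of dimension $k(H)$.
It normalizes the connected reductive group $L=C_{H'}(S)$. Choose a
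maximal torus $S'$ of $L$ and a Borel subgroup of $L$ containing it.
Then $S'\supset S$ is a maximal torus of $H'$. After multiplying $n$
by an element of $L$, we may assume that $n$ normalizes $S'$ and sends
this Borel subgroup to its opposite. The action on $E$ is unchanged,
and $n$ now negates the sum $\rho$ of the positive coroots of $L$.

If $L$ is not a torus, the positive roots of $L$ are positive on
$\rho$ and vanish on $E$, so $\rho\notin E$. Lemma 2.1, applied to
$E+\mathbb{R}\rho$, gives both assertions. \hfill $\square$

\section{Determination by covers and lattices}

Until Theorem 3.9 the group $G$ is connected and reductive of rank
$r$, and $x$ is a point of a direct sum $V_1\oplus\cdots\oplus V_m$ of
$G$-modules. We call $I\subset[m]$ {\em closed} if $Gx_I$ is closed,
and we write $H_I$ for the identity component of the stabilizer of
$x_I$. The empty set is closed and $H_\emptyset=G$.

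If $I$ is closed and $S\subset H_I$ is a torus, then
$$M_I=C_{H_I}(S)/S$$
is a connected reductive group of rank ${\rm rk}\,H_I-\dim S$. It acts
on the spaces $V_j^S$ of $S$-fixed vectors. The torus $S$ in this
notation will always be clear from the context.

\begin{lem1} Let $S$ be a torus that fixes $x_I$.
\begin{enumerate}
\item[(i)] $I$ is a cover for $S$ if and only if $I$ is closed and $S$
is a maximal torus of $H_I$.
\item[(ii)] Let $I=I_0\cup J$ with $I_0$ closed. Then $I$ is closed if
and only if $M_{I_0}x_J$ is closed, and $I$ is a cover for $S$ if and
only if $x_J$ is stable for $M_{I_0}$.
\end{enumerate}
\end{lem1}

\noindent\textbf{Proof.} Put $L=C_G(S)$. By definition, $I$ is a cover
for $S$ exactly when $x_I$ is stable for $L/S$. By (O3), $I$ is closed
if and only if $Lx_I$ is closed. In that case $H_I$ is reductive, so
$S$ is a maximal torus of it if and only if $C_{H_I}(S)=S$. Since
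$C_{H_I}(S)$ is the identity component of $L_{x_I}$, this proves (i).

For (ii), the orbit $Lx_{I_0}$ is closed by (O3), and the stabilizer
of $x_{I_0}$ in $L/S$ has identity component $M_{I_0}$. Now apply (O4)
to $L/S$. \hfill $\square$

\medskip
It is clear from the definition that a set which contains a cover for
$S$, and whose vectors are fixed by $S$, is again a cover for $S$. By
Lemma 3.1 it is therefore closed.

\begin{lem1} Let $M$ be a connected reductive group with maximal torus
$T$ and root system $\Phi$, and let $v$ be a $T$-fixed vector of an
$M$-module. Let $\Phi_v$ be the set of roots whose root space
annihilates $v$. Then $\Phi_v$ determines $M_v^\circ$, and
$\Phi_v=\Phi\cap\mathbb{Z}\Phi_v$.
\end{lem1}

\noindent\textbf{Proof.} The Lie algebra of $M_v$ is the sum of the
Lie algebra of $T$ and the root spaces for $\Phi_v$. This gives the
first claim, and shows that a root which is a sum of two elements of
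$\Phi_v$ lies in $\Phi_v$. If $\alpha\in\Phi_v$, then $v$ is zero or a
highest weight vector of weight zero for the corresponding
$\mathfrak{sl}_2$. Hence $-\alpha\in\Phi_v$.

So a root $\gamma\in\mathbb{Z}\Phi_v$ can be written as
$\beta_1+\cdots+\beta_n$ with all $\beta_i\in\Phi_v$. For some $i$ we
have $(\gamma,\beta_i)>0$, and then $\gamma-\beta_i$ is zero or a
root. Induction on $n$ gives $\gamma\in\Phi_v$. \hfill $\square$

\medskip
The following criterion is our counterpart of \cite[Theorem 3.5]{KMT}.

\begin{prop1} Let $Gx$ be closed and let $S$ be a maximal torus of
$H=H_{[m]}$. Then $Gx_I$ is closed of the same dimension as $Gx$ if
and only if
\begin{enumerate}
\item[(i)] $I$ is a cover for $S$,
\item[(ii)] the roots of $H_I$ and the roots of $H$ with respect to
$S$ generate the same lattice.
\end{enumerate}
If $I$ has these properties, so does every subset of $[m]$ containing
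$I$.
\end{prop1}

\noindent\textbf{Proof.} The dimensions agree exactly when $H_I=H$. By
Lemma 3.1, condition (i) says that $I$ is closed and that $S$ is a
maximal torus of $H_I$. Assume this. Then $H$ is the identity
component of the stabilizer in $H_I$ of the $S$-fixed vector $x$. By
Lemma 3.2, $H_I=H$ is equivalent to (ii). A larger set $I'$ is still a
cover, and $H\subset H_{I'}\subset H_I$. \hfill $\square$

\medskip
We first estimate the cost of the covering condition, in the case
where no intermediate orbit is closed.

\begin{lem1} Let $M$ be a connected reductive group and let $v$ be a
vector of an $M$-module. If $Mv$ is not closed, then $Z(v)$ is
contractible.
\end{lem1}

\noindent\textbf{Proof.} By (O2) there is a cocharacter $\lambda$
whose limit on $v$ lies outside $Mv$. Let $b_0\in Z(v)$ be its ray.

We claim that in no apartment through $b_0$ does the antipode of $b_0$
belong to $Z(v)$. In such an apartment $b_0$ is the ray of
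$g\lambda g^{-1}$ for some $g\in P(b_0)$. If the antipode belonged to
$Z(v)$, this cocharacter would fix $v$, so $\lambda$ would fix
$g^{-1}v$. Then
$$\lambda(\tau)v=\big(\lambda(\tau)g\lambda(\tau)^{-1}\big)g^{-1}v.$$
The expression in parentheses has a limit in $M$, because
$g\in P(b_0)$. So the limit of $\lambda$ on $v$ would lie in $Mv$, a
contradiction.

For a cell $c$ of $Z(v)$, let $C(c)$ be the intersection of $Z(v)$
with all apartments that contain $c$ and $b_0$. By (B1) there is at
least one such apartment $\Sigma$. The set $C(c)$ is a subcomplex of
$\Sigma$ that contains $b_0$ and the closure of $c$. By the claim it
misses the antipode of $b_0$. For $b\in C(c)$, the short arc from
$b_0$ to $b$ lies in $Z(v)$, since $Z(v)\cap\Sigma$ is defined by
linear inequalities. By (B3) the arc lies in $C(c)$. Hence $C(c)$ is
star-shaped, and so contractible.

If $c'$ is a face of $c$, then $C(c')\subset C(c)$. Therefore a
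homotopy from the identity of $Z(v)$ to the constant map $b_0$ can be
constructed by induction on the skeleta, in such a way that the
closure of each cell $c$ moves inside $C(c)$. \hfill $\square$

\begin{prop1} Let $M$ be a connected reductive group of rank $t$, and
let $(y_j)_{j\in J}$ be a finite family of vectors of $M$-modules.
Suppose that $y_J$ is stable and that $My_{J'}$ is not closed for any
nonempty proper subset $J'$ of $J$. Then $|J|\leq t+1$.
\end{prop1}

\noindent\textbf{Proof.} We may assume that $|J|\geq2$. Then some
orbit is not closed, so $t\geq1$. Give the building of $M$ the cell
structure adapted to the direct sum of the modules. For nonempty
$J'\subset J$ we have
$$\bigcap_{j\in J'}Z(y_j)=Z(y_{J'}).$$
This subcomplex is empty for $J'=J$, and contractible otherwise by
Lemma 3.4.

The nerve theorem \cite[Theorem 10.6]{Bj} says that a complex covered
by finitely many subcomplexes, all of whose nonempty intersections are
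contractible, is homotopy equivalent to the nerve of the covering.
Here the nerve is the boundary of the simplex on $J$. So the union of
the $Z(y_j)$ has nonzero reduced homology in degree $|J|-2$. Its
dimension is at most $t-1$, and the assertion follows.
\hfill $\square$

\medskip
We turn to the lattice condition. The reduction to affine diagrams in
the next proof is close to the treatment of circuits of roots by
J. B. Lewis and V. Reiner \cite{LR}.

\begin{lem1} In a linearly dependent family of roots of a reductive
group, some member is an integer combination of the others.
\end{lem1}

\noindent\textbf{Proof.} Pass to a minimal dependent subfamily
$\alpha_1,\ldots,\alpha_n$. After changing signs we have
$\sum c_i\alpha_i=0$ with positive integers $c_i$ whose greatest
common divisor is one. We must show that some $c_i$ equals $1$. This
is clear for $n=2$, since the root system is reduced. Let $n\geq3$, so
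that no two members are proportional.

If $(\alpha_i,\alpha_j)>0$ for some $i\neq j$, replace $\alpha_i$ by
the root $\alpha_i-\alpha_j$ and replace $c_j$ by $c_j+c_i$. The
relation is preserved, and its coefficients remain positive and
coprime. The span is unchanged, so the new family is again minimal
dependent. No coefficient decreases, and their sum increases. Since
the family determines the coefficients and there are finitely many
families, the process stops.

At the end $(\alpha_i,\alpha_j)\leq0$ for all $i\neq j$. Thus
$(\langle\alpha_j,\alpha_i^\vee\rangle)$ is a generalized Cartan
matrix with positive null vector $(c_j)$. It is indecomposable,
because a splitting into two orthogonal subfamilies would split the
relation. So it is of affine type, and the $c_j$ are the labels of its
diagram. Every affine diagram has a label equal to $1$
\cite[Theorem 4.8 and Tables Aff 1--3]{Ka}. The corresponding
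coefficient was equal to $1$ from the start. \hfill $\square$

\begin{prop1} Let $M$ be a connected reductive group of semisimple
rank $u$, and let $(y_j)_{j\in J}$ be a finite family of vectors of
$M$-modules, all fixed by one maximal torus. Then there is a subset
$B\subset J$ with $|B|\leq u$ such that the stabilizers of $y_B$ and
$y_J$ have the same identity component.
\end{prop1}

\noindent\textbf{Proof.} With the notation of Lemma 3.2, choose $B$
minimal such that
$\bigcap_{j\in B}\Phi_{y_j}=\bigcap_{j\in J}\Phi_{y_j}$, where the
empty intersection is $\Phi$. For each $j\in B$ there is a root
$\alpha_j\notin\Phi_{y_j}$ that lies in $\Phi_{y_i}$ for all
$i\in B\setminus\{j\}$. The roots $\alpha_i$ with $i\neq j$ lie in
$\Phi_{y_j}$, so by Lemma 3.2 the root $\alpha_j$ is not an integer
combination of them. By Lemma 3.6 the $\alpha_j$ are linearly
independent. Hence $|B|\leq u$. \hfill $\square$

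\medskip
The two estimates are now used alternately to bound a minimal cover.

\begin{prop1} Let $I$ be a cover for a torus $S$, minimal under
inclusion. Then
$$|I|\leq2(r-\dim S)+k(G)-k(H_I).$$
\end{prop1}

\noindent\textbf{Proof.} We use induction on $|I|$, for all tori at
once. If $I$ is empty, then $H_I=G$ and $S$ is a maximal torus of $G$,
so both sides vanish. Let $I$ be nonempty. All groups $M_{I_0}$ below
are formed with respect to $S$.

Choose $I'$ maximal among the closed proper subsets of $I$, and put
$J=I\setminus I'$. Let $S'\supset S$ be a maximal torus of $H_{I'}$
and put $t=\dim S'-\dim S$. Since $I'$ is not a cover for $S$, Lemma
3.1(i) gives $t\geq1$. The group $M_{I'}$ has rank $t$. By Lemma
3.1(ii) the vector $x_J$ is stable for it. By the same lemma and the
maximality of $I'$, no nonempty proper subfamily of $x_J$ has a closed
$M_{I'}$-orbit. Proposition 3.5 yields
$$|J|\leq t+1.$$

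The set $I'$ is a cover for $S'$. Choose a minimal cover
$I''\subset I'$ for $S'$. Then $M_{I''}$ has the maximal torus $S'/S$,
which fixes $x_{I'}$. Let $u\leq t$ be the semisimple rank of
$M_{I''}$. By Proposition 3.7 there is a set $B\subset I'$ with
$|B|\leq u$ such that the stabilizers of $x_B$ and $x_{I'}$ in
$M_{I''}$ have the same identity component. The set $I''\cup B$ is a
cover for $S'$, hence closed, and the two identity components are
$M_{I''\cup B}$ and $M_{I'}$.

So $x_J$ is stable for $M_{I''\cup B}$. By Lemma 3.1(ii), the set
$I''\cup B\cup J$ is a cover for $S$. It equals $I$ by minimality, and
therefore
$$|I|\leq|I''|+u+t+1.$$

Apply Lemma 2.2 to $H_I\subset H_{I''}$. If $u=0$, then
$u+t+1\leq2t$ and $k(H_{I''})\geq k(H_I)$. If $u\geq1$, then
$u+t+1\leq2t+1$ and $k(H_{I''})\geq k(H_I)+1$, because
$C_{H_{I''}}(S)$ is not a torus. In both cases
$$|I|\leq|I''|+2t+k(H_{I''})-k(H_I).$$
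By induction $|I''|\leq2(r-\dim S-t)+k(G)-k(H_{I''})$. Substituting
this completes the proof. \hfill $\square$

\begin{thm1} Let $G$ be a reductive group of rank $r$ over an
algebraically closed field of characteristic zero. Then
$$\delta(G)=2r+k(G).$$
\end{thm1}

\noindent\textbf{Proof.} For the upper bound we may assume that $G$ is
connected. Let $Gx$ be closed, and let $S$ be a maximal torus of
$H_{[m]}$, of dimension $s$. Then $[m]$ is a cover for $S$, so it
contains a minimal cover $I$. By Proposition 3.8 we have
$|I|\leq2(r-s)+k(G)$.

The reductive group $H_I$ has the maximal torus $S$, which fixes all
the $x_j$. Proposition 3.7 gives a set $B$ with $|B|\leq s$ and
$H_{I\cup B}=H_{[m]}$. Thus $I\cup B$ satisfies both conditions of
Proposition 3.3, and
$$|I\cup B|\leq2r+k(G)-s.$$

For the lower bound put $k=k(G)$. Let $R$ be the subgroup generated by
a maximal torus and the root groups of $k$ strongly orthogonal roots
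and their negatives. It is connected and reductive, and it has an
isogeny onto
$$\overline{R}=PGL_2^{\,k}\times(K^*)^{r-k}.$$

For each factor $PGL_2$ take the three binary quadratic forms
$$XY,\qquad X(X+Y),\qquad Y(X+Y).$$
A nontrivial cocharacter of $PGL_2$ has a limit on a quadratic form
exactly when the form is divisible by the linear form of positive
weight. Any two of the three forms have a common linear factor, and
all three have none. For each factor $K^*$ take two nonzero vectors of
weights $1$ and $-1$. Altogether we obtain $3k+2(r-k)=2r+k$ vectors.
They form a stable family for $\overline{R}$, and hence for $R$. If
any one of them is removed, some nontrivial cocharacter of $R$ has a
limit on all the others.

Every irreducible $R$-module occurs in $K[R]$, which is a quotient of
$K[G]$. By complete reducibility it is therefore an $R$-submodule of a
$G$-module. So we may regard our vectors as vectors of $G$-modules.
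Add to them the base point $x_0$ of $G/R$, which is affine by (O1). By
(O4) the resulting family is stable for $G$. A subfamily that omits
one of the $2r+k$ vectors is not stable, because the cocharacters of
$R$ fix $x_0$. Hence $\delta(G)\geq2r+k$. \hfill $\square$

\begin{ex1} {\rm For a torus we have $k(G)=0$, and the theorem gives
the number $2r$ of Steinitz. By the proof of Lemma 2.1,
$k(G)=\dim\ker(w_0+1)$. So $\delta(G)=3r$ exactly when $-1$ belongs to
the Weyl group. This covers the simple groups of types $A_1$, $B_n$,
$C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ and $G_2$. For the remaining
simple groups we obtain
$$\delta(A_n)=2n+\lceil n/2\rceil,\qquad \delta(D_{2n+1})=6n+2,\qquad
\delta(E_6)=16.$$
For instance, a system of ternary forms of arbitrary degrees that is
stable under $SL_3$ always contains a stable subsystem of at most five
forms.}
\end{ex1}

\section{Applications}

In this section $G$ is a reductive group of rank $r$, not necessarily
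connected. A function on $X_1\times\cdots\times X_m$ {\em involves at
most $d$ factors} if it is pulled back from a product of at most $d$
of the $X_i$.

The {\em null cone} of a module is the set of vectors whose orbit
closure contains $0$. Equivalently, it is the common zero set of the
homogeneous invariants of positive degree. For a torus the next
theorem reduces to Carath\'eodory's theorem.

\begin{thm1} The null cone of $V_1\oplus\cdots\oplus V_m$ is the
common zero set of the homogeneous invariants of positive degree that
involve at most $r+1$ summands. The number $r+1$ is optimal for every
$G$.
\end{thm1}

\noindent\textbf{Proof.} The null cones for $G$ and $G^\circ$ agree,
so we may assume that $G$ is connected. Let $x$ lie outside the null
cone, and choose $I$ minimal such that $x_I$ lies outside the null
cone. We must show that $|I|\leq r+1$.

Let $y\neq0$ be a point of the closed orbit in $\overline{Gx_I}$. For
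every proper subset $J$ of $I$, the vector $y_J\in\overline{Gx_J}$
lies in the null cone. No $y_j$ is zero, for otherwise
$y_{I\setminus\{j\}}$ would be a nonzero vector of the null cone with
closed orbit. Hence $Gy_J$ is not closed when $J$ is nonempty and
proper. Let $S$ be a maximal torus of $G_y$. By Lemma 3.1, the family
$y$ satisfies the hypotheses of Proposition 3.5 for $C_G(S)/S$. So
$|I|\leq r+1$.

For optimality, choose characters $\chi_0,\ldots,\chi_r$ of a maximal
torus $T$ with sum zero, any $r$ of which are linearly independent.
Choose nonzero vectors $v_i$ of weight $\chi_i$ in $G$-modules. Every
proper subfamily lies in the null cone. The nonzero vector
$v_0\otimes\cdots\otimes v_r$ is fixed by $T$, so its orbit is closed
by (O3). Therefore the whole family does not lie in the null cone.
\hfill $\square$

\medskip
We now combine Theorem 3.9 with the finiteness of the Helly dimension
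$\kappa(G)$, proved in \cite{DS}. Put
$$d(G)=2r+k(G)+\kappa(G).$$

\begin{thm1} The ideal of a closed orbit in a product of affine
$G$-varieties is generated by functions that involve at most $d(G)$
factors.
\end{thm1}

\noindent\textbf{Proof.} Let $Gx$ be closed, and choose $I$ with
$|I|\leq2r+k(G)$ as in Theorem 3.9. By Proposition 3.3, every orbit
$Gx_{I\cup J}$ is closed and has the dimension of $Gx$. Let $Y$ be the
subscheme of the product defined by the ideals of these orbits, for
all $J$ with $|J|\leq\kappa(G)$. We show that $Y=Gx$.

Let $y$ be a point of $Y$. The sets
$$C_j=\{g\in G\ |\ gx_{I\cup\{j\}}=y_{I\cup\{j\}}\},\qquad j\in[m],$$
are Zariski closed cosets, and any $\kappa(G)$ of them meet. So all of
them meet, and $y\in Gx$. It remains to see that $Y$ is reduced.

The scheme $Y$ is $G$-stable and maps to the orbit $Gx_I$. So it is a
homogeneous bundle over $Gx_I$, with fibre $F$ over $x_I$, say. The
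scheme $F$ is a closed subscheme of the product of the fibres over
$x_I$ of the maps $Gx_{I\cup\{j\}}\to Gx_I$, $j\notin I$. These maps
are finite and \'etale, since the dimensions agree and the
characteristic is zero. Hence $F$ is reduced, and so is $Y$.
\hfill $\square$

\medskip
The next theorem is the statement that motivated the problem. Its
deduction from the finiteness of $\delta(G)$ and $\kappa(G)$ is due to
Domokos and Szab\'o, and we include it for completeness.

\begin{thm1} If two points of a product of affine $G$-varieties are
separated by an invariant regular function, then they are separated by
one that involves at most $d(G)$ factors.
\end{thm1}

\noindent\textbf{Proof.} Suppose that no invariant involving at most
$d(G)$ factors separates $x$ and $y$. Invariants are constant on orbit
closures, so we may assume that $Gx$ and $Gy$ are closed. We may also
assume that $\dim Gx\geq\dim Gy$. Choose $I$ for $x$ as in the
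previous proof, and let $|J|\leq\kappa(G)$.

No invariant separates $x_{I\cup J}$ from $y_{I\cup J}$. Hence the
closed orbit $Gx_{I\cup J}$ lies in the closure of $Gy_{I\cup J}$. Its
dimension is $\dim Gx\geq\dim Gy_{I\cup J}$, so the two orbits
coincide. Thus $y$ is a point of the scheme $Y$ of the previous proof,
and $y\in Gx$. \hfill $\square$

\medskip
By Theorem 4.1, the number $d(G)$ in Theorem 4.3 cannot be replaced by
anything smaller than $r+1$. We do not determine the best constant in
Theorems 4.2 and 4.3.

\begin{ex1} {\rm Let $G$ be connected and semisimple, and let $\Gamma$
be a subset of $G$ that lies in no proper parabolic subgroup. Then
some subset of $\Gamma$ with at most $2r+k(G)$ elements has the same
property.

Indeed, the parabolic subgroups of a given type that contain a given
element form a closed subset of a flag variety, so we may assume that
$\Gamma$ is finite. For the action by conjugation, a cocharacter has a
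limit on $g$ exactly when $g$ lies in the associated parabolic
subgroup. So the hypothesis says that the tuple $\Gamma$ is stable,
and Theorem 3.9 applies. The same argument works for subsets of the
Lie algebra.

For $PGL_n$ acting on $n\times n$ matrices, $n\geq2$, stability means
that the matrices generate the full matrix algebra. For this one
module Y. Blumenthal and U. A. First \cite{BF}, correcting an earlier
result of T. J. Laffey, found the optimal number $2n-1$. It equals
$\delta(PGL_n)=2(n-1)+\lfloor n/2\rfloor$ for $n=2,3$. For $n\geq4$,
Theorem 3.9 shows that other modules require more factors.}
\end{ex1}

\end{document}
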